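\documentclass[a4paper,11pt]{article}
\usepackage{amsmath,amssymb}

\newcommand{\cl}[1]{\mathcal{#1}}
\newcommand{\BB}{\mathbb{B}}
\newcommand{\lra}{\longrightarrow}
\newcommand{\ap}[1]{\langle #1\rangle}
\newcommand{\sem}[1]{[\![#1]\!]}
\newcommand{\ul}[1]{\underline{#1}}
\newcommand{\ol}[1]{\overline{#1}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\Hom}{\mathrm{Hom}}
\newcommand{\ev}{\mathrm{ev}}
\newcommand{\bx}{\mathrm{box}}
\newcommand{\Sup}{\mathbf{Sup}}
\newcommand{\eps}{\varepsilon}
\newcommand{\step}[1]{\begin{itemize}\item #1\end{itemize}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{definitions}[theorem]{Definitions}
\newtheorem{examples}[theorem]{Examples}
\newtheorem{remarks}[theorem]{Remarks}
\newenvironment{prf}{\par\medskip\noindent{\bfseries Proof. }}{\hspace*{\fill}$\Box$\par\medskip}
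\newenvironment{prfof}[1]{\par\medskip\noindent{\bfseries Proof of #1. }}{\hspace*{\fill}$\Box$\par\medskip}
\renewcommand{\labelenumi}{\roman{enumi})}

\begin{document}

\title{Grothendieck's operations: deciding which diagrams commute}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We give an algorithm that decides whether a diagram built from the six
operations, over a finite diagram of spaces, commutes as a consequence of the
axioms. The axioms include base change, the projection formula, and the usual
identifications for proper maps and, under a finiteness condition, for open
immersions. We then show that no algorithm exists if only flat base change is
assumed, as in coherent duality. This answers a question of Lipman.
\end{abstract}

\tableofcontents

\section*{Introduction}
\addcontentsline{toc}{section}{Introduction}

Our purpose is to determine whether diagrams built from the operations
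\[f^*,\quad f_*,\quad f_!,\quad f^!,\quad \otimes,\quad \Hom\]
can be checked mechanically. Arguments with these operations rest on many
compatibilities, each saying that two maps assembled from units, counits, base
change maps and projection maps are equal. Fausk, Hu and May (\cite{fhm}) point
out the lack of a coherence theorem for such diagrams. Lipman, working with the
axioms of coherent duality (\cite{lip1}), asked for a coherence theorem or for
an algorithm that decides commutativity (\cite{lip2}).

We show that the existence of an algorithm depends on how much base change is
assumed.
\begin{enumerate}
\item If base change holds for all cartesian squares, as for \'etale sheaves,
there is an algorithm (Theorem~\ref{main}). Moreover there are only finitely
many canonical maps between two composites of the six operations, and they can
be listed.
\item If only flat base change holds, as for quasi-coherent sheaves, there is
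no algorithm (Theorem~\ref{undec}). This is so already for the fibre products
formed from one correspondence $Y\leftarrow X\rightarrow Z$.
\end{enumerate}

As far as we know, earlier results concern parts of the structure. For
$\otimes$ and $\Hom$ there are the coherence theorem of Kelly and Mac~Lane
(\cite{km}) and the decision procedure of Voreadou (\cite{vor}); Lewis
(\cite{lew}) adds one closed functor. For $f^*$ and $f_*$, Reich (\cite{rei})
proves that many natural transformations are unique. Dawson, Par\'e and Pronk
(\cite{dpp}) show that freely adjoining adjoints to an infinite category can
give an undecidable word problem. Clarke, Scherer and Zeilberger (\cite{csz})
describe free bifibrations by cut-free derivations and decide equality under
conditions on the base; this is the closest precedent for our algorithm, and it
treats operations of one variable. H\"ormann (\cite{hor}) encodes all six
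operations as a bifibration of multicategories, and Licata, Shulman and Riley
(\cite{lsr}) give a sequent calculus for bifibrations of this kind.

Our method comes from Cheng's comparison of opetopic and classical bicategories
(\cite{che}), which builds on \cite{bd}; see also \cite{lam} and \cite{her}.
There one works with cells of every arity and chooses universal cells freely.
Each cell then factors through the chosen ones, and each coherence axiom follows
because factorisations are unique. We treat the six operations in this way.

We begin, in Section~\ref{defs}, with the definitions. The composites of $f^*$,
$f_!$ and $\otimes$ form a multicategory whose 2-cells are read off from
correspondences, and the other three operations are given by universal arrows.

In Section~\ref{prelim} we examine the geometry generated by a finite diagram
of spaces, and prove the finiteness property on which the algorithm depends.

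In Section~\ref{six} we prove the main theorem. The plan is:
\begin{itemize}
\item each canonical map is factored into elementary steps, one for each symbol
in its source and target
\item the factorisation is unique up to four kinds of move
\item the factorisations, taken up to these moves, form a finitely presented
presheaf, in which equality can be tested.
\end{itemize}
The first two points are proved by gluing, a technique we take from \cite{ahs}
and \cite{fio}. The third is needed because a factorisation may pass through
arbitrarily large fibre products.

Finally, in Section~\ref{flat}, we turn to flat base change. The
self-intersection of a diagonal then behaves as a loop space (compare
\cite{bzn}), and we use its loops to carry out Mihailova's construction
(\cite{mih}) in a product of two free groups. Some calculations are left to the
Appendix.

\subsection*{Terminology}

All categories of sheaves are ordinary categories, such as derived categories,
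and all functors are understood to be derived. A diagram commutes
\emph{formally} if it commutes in every model of the axioms under discussion.
An underlined symbol denotes a list, which may be empty.

\section{Definitions}\label{defs}

\subsection{Operations and their 2-cells}

\begin{definition}
A \emph{geometry} is a category $\cl S$ with finite limits and two classes of
maps, called \emph{proper} and \emph{open}. Each class contains the isomorphisms
and is stable under composition and base change, and open maps are monic.
\end{definition}

We use the objects of $\cl S$ as sorts. The \emph{basic operations} are symbols
\[f^*:(Y)\to X,\qquad f_!:(X)\to Y,\qquad \otimes:(X,X)\to X,\qquad \one:()\to X\]
for each object $X$ and each map $f:X\to Y$. An \emph{operation}
$\alpha:(X_1,\dots,X_n)\to Y$ is a term in the basic operations in which each of
the variables $x_1,\dots,x_n$ occurs exactly once.

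An operation determines a diagram in $\cl S$. It has one vertex for each
occurrence of a subterm, namely the sort of that subterm. Each occurrence of
$f^*$ or $f_!$ contributes the arrow $f$, and each $\otimes$ contributes two
identities. The limit of this diagram is the \emph{apex} $\ap\alpha$, and its
projections to $X_1,\dots,X_n,Y$ are the \emph{legs}. For a substitution we have
\[\ap{\gamma\circ_i\beta}=\ap\gamma\times_{X_i}\ap\beta .\]
Any maps $a_i:Z\to X_i$ and $b:Z\to Y$ are the legs of the operation
$b_!(a_1^*x_1\otimes\dots\otimes a_n^*x_n)$, bracketed from the left, the empty
product being $\one$. We call these operations \emph{standard}.

\begin{definition}
Let $\alpha,\alpha':(X_1,\dots,X_n)\to Y$ be operations. A \emph{2-cell}
$\alpha\Rightarrow\alpha'$ is an isomorphism class of spans
\[\ap\alpha\stackrel{p}{\longleftarrow}V\stackrel{j}{\lra}\ap{\alpha'}\]
commuting with all the legs, where $p$ is proper and $j$ is open.
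\end{definition}

Composition and substitution of 2-cells are given by fibre products. The
associativity, unit and interchange laws hold because in each case the two sides
are limits of the same diagram. So we have a symmetric multicategory $\BB$
enriched in categories. We write $\BB(\alpha,\alpha')$ for a set of 2-cells.

\begin{examples}\label{cells}\upshape\
\begin{enumerate}
\item The operations $f_!(f^*x_1\otimes x_2)$ and $x_1\otimes f_!x_2$ have the
same apex and legs. This gives an invertible 2-cell, the projection formula.
Base change $g^*f_!\cong f'_!g'^*$ for any cartesian square arises in the same
way, as do all the monoidal and pseudofunctorial constraints.
\item If $p$ and its diagonal are proper, they give 2-cells
$x\Rightarrow p_!p^*x$ and $p^*p_!x\Rightarrow x$ exhibiting $p^*\dashv p_!$.
\item If $j$ is open, it gives a 2-cell $j_!j^*x\Rightarrow x$ exhibiting
$j_!\dashv j^*$.
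\end{enumerate}
\end{examples}

\subsection{Six-functor formalisms}

We write $\rho(x,\ul a)$ for any one of $f^*x$, $f_!x$ and $x\otimes a$. Thus
the list $\ul a$ is empty in the first two cases.

\begin{definitions}\
\begin{itemize}
\item An \emph{algebra} $D$ consists of a category $D(X)$ for each sort, a
functor for each basic operation (and hence for each operation), and a natural
transformation for each 2-cell. This assignment respects identities,
composition, substitution and permutation of variables.
\item An arrow $\ev:\rho(R,\ul A)\to C$ is \emph{universal} if every arrow
$t:\rho(S,\ul A)\to C$ equals $\ev\circ\rho(\Lambda t,\ul A)$ for a unique
$\Lambda t:S\to R$.
\item A \emph{six-functor formalism} is an algebra with a chosen universal arrow
for every $\rho$, $\ul A$ and $C$.
\end{itemize}
\end{definitions}

We write $R=\rho^\sharp(\ul A;C)$ for the chosen object. In the three cases it
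is $f_*C$, $f^!C$ and $\Hom(A,C)$. No axioms are imposed on the choices. By
Examples~\ref{cells} we have $p_!\cong p_*$ and $j^!\cong j^*$.

This is the usual definition by correspondences (\cite{gr}, \cite{hor},
\cite{sch}, \cite{cll}), with values in ordinary categories and with all arities
written out. Examples are torsion \'etale sheaves on separated schemes of finite
type over a field, and sheaves on locally compact Hausdorff spaces; see
\cite{cll} for the action of the 2-cells.

\subsection{Canonical maps}

Fix finitely many \emph{atoms}, each with a sort; these stand for arbitrary
sheaves. \emph{Formulas} are built from atoms by the basic operations and the
$\rho^\sharp$. Fix also finitely many \emph{constants} $c:A\to C$ between
formulas of the same sort; these stand for arbitrary given morphisms.

A \emph{canonical map} is a term built from identities, constants, components of
2-cells and the arrows $\ev$, by composition, the basic operations and
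$\Lambda$. Formulas and canonical maps, modulo the equations in the definition
of a formalism, make up the free formalism $\cl F$. So two canonical maps are
formally equal if and only if they are equal in $\cl F$. This relation is
recursively enumerable.

\section{Preliminary examples}\label{prelim}

\subsection{The geometry of a finite diagram}

Some condition on $\cl S$ is needed, since equality of its maps might already be
undecidable.

\begin{definition}
A geometry is \emph{effective} if its objects and maps have finite codes, its
hom-sets are finite, and hom-sets, composites, finite limits, properness and
openness are computable. It is \emph{finite} if in addition:
\begin{itemize}
\item[\upshape(F1)] each object has finitely many open subobjects, and these can
be listed;
\item[\upshape(F2)] given $V_1,V_2$, we can compute a finite set $L(V_1,V_2)$ of
objects such that any two maps $V_1\to Z\leftarrow V_2$ factor through one
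proper monomorphism $Z'\to Z$ with $Z'\in L(V_1,V_2)$.
\end{itemize}
\end{definition}

Let $J$ be a finite category with some arrows marked proper and some marked
open. By a \emph{$J$-set} we mean a functor from $J$ to finite sets that sends
open arrows to injections. We write $|W|$ for the total number of elements of a
$J$-set $W$. Finite colimits of $J$-sets are computed objectwise, followed by
the identifications needed to restore injectivity.

Let $\cl S_J$ be the opposite of the category of $J$-sets. An object $X$ of $J$
gives the $J$-set freely generated by one element of sort $X$. The open maps of
$\cl S_J$ are generated, under composition and base change, by the open arrows.
The proper maps are generated by the proper arrows and all diagonals, so that
every space is separated.

By Gabriel--Ulmer duality (\cite{ar}), a $J$-diagram whose open arrows are
monic, in any category with finite limits, extends essentially uniquely to a
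functor on $\cl S_J$ preserving finite limits. Formalisms restrict along such a
functor whenever it preserves the two classes. So an equation holds formally
over $\cl S_J$ precisely when it holds in every formalism, for every diagram of
separated spaces of shape $J$ with the given markings. The equation may involve
any fibre products of these spaces.

We call $J$ \emph{tame} if each object of $\cl S_J$ has finitely many open
subobjects. When $J$ has no marked arrows we also consider the \emph{bare}
geometry $\cl S_J^0$. This is the same category with only the isomorphisms
proper or open, and it corresponds to formalisms with no axioms about such maps.

\begin{proposition}\label{geom}
If $J$ is tame then $\cl S_J$ is a finite geometry. Moreover $J$ is tame in each
of the following cases:
\begin{enumerate}
\item there are no open arrows;
\item for each open arrow $j:U\to X$, every non-identity arrow out of $U$
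factors through $j$;
\item $J$ is a poset and all open arrows have the same source $U$.
\end{enumerate}
\end{proposition}

\begin{prf}
We work with $J$-sets, so all arrows of $\cl S_J$ are reversed. Call $h:W\to W'$
\emph{dense} if every element of $W'$ can be reached from the image of $h$ by
applying arrows of $J$ and taking preimages under proper arrows. Dense maps are
stable under composition and pushout, and they include the generating proper
maps. Conversely, a surjection is a composite of pushouts of codiagonals. A
dense map is a surjection followed by a chain of inclusions, each adjoining the
elements generated by some $x$ whose image under a proper arrow $p$ is already
present. Such an inclusion is a pushout of $p$ followed by a surjection. So the
proper maps are exactly the dense ones, and properness is decidable.

For (F2), let $L(V_1,V_2)$ consist of the sub-$J$-sets of the objectwise product
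$V_1\times V_2$, and take $Z'$ to be the image of $Z$ in this product.

For (F1), begin with $W$ and repeatedly form pushouts of open arrows until no
new isomorphism class under $W$ appears. By tameness this stops. It lists the
open subobjects $V$ of $W$, and so it also decides openness.

Each of these pushouts adjoins an element $u$ with $j(u)$ prescribed, and
changes nothing if there already is one. In case (ii) the only new element is
$u$. So every element of $V$ is sent into the image of $W$ by a composite of
open arrows. These composites act injectively, so $|V|$ is at most $|W|$ times
the number of arrows of $J$. In case (iii) each new element lies in the image of
the unique arrow from $U$ to its sort. So a chain of non-trivial pushouts has
length at most $|W|$. Case (i) is immediate.
\end{prf}

Case (ii) covers open subspaces on which no further maps are given, and case
(iii) covers the comparison of several compactifications of one space.

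\subsection{2-cells into a fixed operation}

From now until Section~\ref{flat}, the geometry is either finite or bare. In
both cases each set $\BB(\alpha,\alpha')$ is finite and computable.

We consider presheaves on the hom-categories of $\BB$. Call such a presheaf
\emph{presented} if we are given finitely many generators, finitely many
defining relations, and a procedure expressing any element as a restriction of a
generator. Its value at any operation is then a computable quotient of a finite
set, so equality of its elements is decidable.

For presheaves $P$ and $Q$, and a chosen input $i$, put
\[(P\circ Q)(\alpha)=\int^{\gamma,\beta}P(\gamma)\times Q(\beta)\times
\BB(\alpha,\gamma\circ_i\beta).\]

\begin{lemma}\label{pres}
Presented presheaves are effectively closed under
\begin{enumerate}
\item finite coproducts, and coequalisers of computable maps;
\item the product $P\circ Q$;
\item restriction along $\gamma\mapsto\gamma\circ_i\beta$ or
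$\gamma\mapsto\beta\circ_i\gamma$, for fixed $\beta$.
\end{enumerate}
\end{lemma}

\begin{prf}
Part (i) is clear. Part (ii) follows from it, since the product preserves
colimits in each variable and sends representables to representables.

Restriction also preserves colimits. So for (iii) it suffices to present
\[Q(\gamma)=\BB(\kappa\gamma,\omega),\]
where $\kappa$ is the given functor and $\omega$ is fixed. In either case
$\ap{\kappa\gamma}=\ap\gamma\times_X\ap\beta$ for a fixed sort $X$.

Suppose the geometry is finite. A proper monomorphism $m:Z'\to\ap\gamma$ gives a
standard operation $\gamma'$ with apex $Z'$ and a 2-cell
$\gamma\Rightarrow\gamma'$. The restriction $Q(\gamma')\to Q(\gamma)$ composes
the proper leg of a span with the monomorphism $m\times1$, so it is injective. A
span with vertex $V$ lies in its image as soon as $V\to\ap\gamma$ factors
through $m$. Indeed the factorisation of a proper map through a monomorphism is
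a base change of that map, and so is proper. The same statements hold for a
representable presheaf in place of $Q$.

As generators we take all elements of $Q$ at standard operations with apex in
$L(V,V)$, where $V$ runs over the open subobjects of $\ap\omega$. These are
finite in number, and they generate by (F2).

Now take two generators $x_1\in Q(\delta_1)$ and $x_2\in Q(\delta_2)$. As
relations we take all true equations $x_1\sigma_1=x_2\sigma_2$ with
$\sigma_k:\gamma'\Rightarrow\delta_k$, where $\gamma'$ is standard with apex in
some $L(V_1,V_2)$ and $V_k$ is an open subobject of $\ap{\delta_k}$. These can
be listed. Suppose $x_1\sigma_1=x_2\sigma_2$ holds at an arbitrary $\gamma$.
Applying (F2) to the vertices of $\sigma_1$ and $\sigma_2$, we factor both
2-cells through one $\gamma\Rightarrow\gamma'$ as above. By injectivity the
equation already holds at $\gamma'$, so it follows from a listed relation.

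Suppose instead that the geometry is bare. All 2-cells are then invertible. If
$Q(\gamma)$ is non-empty, the $J$-set $\ap\omega$ is an objectwise pushout of
$\ap\gamma$ and $\ap\beta$ under $X$, and so
$|\ap\gamma|\le|\ap\omega|+|X|$. We list standard operations representing all
isomorphism classes of this size. The elements of $Q$ at these operations, with
the action of the 2-cells between them, give a presentation.
\end{prf}

\section{Commutative diagrams}\label{six}

\subsection{The main theorem: an algorithm for the six operations}

\begin{theorem}\label{main}
Let $\cl S$ be a finite or bare geometry.
\begin{enumerate}
\item It is decidable whether two canonical maps $A\to B$ are formally equal.
\item If there are no constants, the set $\cl F(A,B)$ is finite, and we can
compute a list containing each of its elements once.
\end{enumerate}
For $\cl S_J$ with $J$ tame, and for $\cl S_J^0$, the algorithms are uniform in
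$J$.
\end{theorem}

We compare $\cl F$ with an algebra $\cl L$ of factorisations. Fix a finite set
$\Omega$ of formulas, closed under subformulas, which contains $A$, $B$, the
atoms, and the sources and targets of the constants. For each $C\in\Omega$ take
two \emph{letters} $C^-$ and $C^+$ of the same sort as $C$. We think of $C^-$ as
waiting to be taken apart and of $C^+$ as having been assembled.

The \emph{objects} of $\cl L$ are the terms built from letters by the basic
operations. So each has the form $\alpha(\Gamma)$, for an operation $\alpha$ and
a list $\Gamma$ of letters. We define generators, steps and paths by
simultaneous induction. The \emph{generators} are as follows, where $\beta$ is
basic, $R=\rho^\sharp(\ul A;C)$, and all formulas lie in $\Omega$.
\[\begin{array}{rl@{\qquad}l}
(1)& p^-\lra p^+ & \mbox{for each atom $p$}\\
(2)& A^+\lra C^- & \mbox{for each constant $c:A\to C$}\\
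(3)& (\beta\ul A)^-\lra\beta(\ul A^-)\\
(4)& \beta(\ul A^+)\lra(\beta\ul A)^+\\
(5)& \rho(R^-,\ul A^+)\lra C^-\\
(6)& \bx_R(d):T\lra R^+ & \mbox{for each path $d:\rho(T,\ul A^-)\to C^+$.}
\end{array}\]
There are two kinds of \emph{step}.
\begin{itemize}
\item A \emph{structural step} $\sigma(\Gamma):\alpha(\Gamma)\to\alpha'(\Gamma)$
is given by a matching of the occurrences of letters in the two objects and a
2-cell $\sigma:\alpha\Rightarrow\alpha'$.
\item A \emph{generating step}
$\gamma(g,\Gamma):\gamma(T,\Gamma)\to\gamma(T',\Gamma)$ applies a generator
$g:T\to T'$ at one subterm.
\end{itemize}
A \emph{path} is a finite composable sequence of steps. Substituting objects
into a 2-cell gives a structural step, and placing a step inside a larger term
gives a step.

We identify paths that differ by the following moves. A move may be applied to
any segment of a path, including a segment inside a box.
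\begin{itemize}
\item[(R1)] Consecutive structural steps may be composed, and identity
structural steps omitted.
\item[(R2)] $\sigma(T',\Gamma)\circ\gamma(g,\Gamma)\sim
\gamma'(g,\Gamma)\circ\sigma(T,\Gamma)$, for a 2-cell
$\sigma:\gamma\Rightarrow\gamma'$ and a generator $g:T\to T'$.
\item[(R3)] $\gamma(g_1,T_2',\Gamma)\circ\gamma(T_1,g_2,\Gamma)\sim
\gamma(T_1',g_2,\Gamma)\circ\gamma(g_1,T_2,\Gamma)$, for generators
$g_k:T_k\to T_k'$.
\item[(R4)] $\gamma(\bx_R(d\circ\rho(s,\ul A^-)),\Gamma)\sim
\gamma(\bx_R(d),\Gamma)\circ\gamma(s,\Gamma)$, for any step $s$.
\end{itemize}
The classes of paths are the arrows of $\cl L$. By (R1)--(R3), steps in
different arguments of an operation commute and 2-cells are natural. So $\cl L$
is an algebra. By (R4), $\bx_R$ is natural in $T$.

There is a strict morphism of algebras $\eps:\cl L\to\cl F$ with $\eps C^\pm=C$.
It sends the generators (1), (3) and (4) to identities, (2) to $c$, (5) to
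$\ev$, and $\bx_R(d)$ to $\Lambda(\eps d)$.

The \emph{weight} of a path is its number of generating steps, including those
inside boxes. The moves preserve weight. For a list $\Gamma$ of objects and a
formula $C\in\Omega$, define a presheaf by
\[N_n(\Gamma;C)(\alpha)=\{\mbox{arrows $\alpha(\Gamma)\to C^+$ of $\cl L$ of
weight $n$}\}.\]
The theorem will follow from the next two propositions.

\begin{proposition}\label{bij}
The function $\eps:\cl L(A^-,B^+)\to\cl F(A,B)$ is a bijection.
\end{proposition}

\begin{proposition}\label{fin}
Each presheaf $N_n(\Gamma;C)$ is presented, effectively in $n$, $\Gamma$ and
$C$.
\end{proposition}

\begin{prfof}{Proposition \ref{bij}}
We use a formalism that contains $\cl L$ and lies over $\cl F$.

\step{We construct the formalism $\cl G$.}

For a formula $S$ of sort $X$, let $\nu S$ be the presheaf $\cl F(\eps-,S)$ on
$\cl L(X)$. Let $\cl G(X)$ be the comma category whose objects are a formula $S$
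together with a map of presheaves $P\to\nu S$. Then $\cl G$ is a formalism, and
the projection $\cl G\to\cl F$ preserves all the structure strictly (see
Appendix, Lemma~\ref{glue}). The representable presheaves give a strict morphism
of algebras
\[\cl L\lra\cl G,\qquad T\longmapsto\ol T=\bigl(\cl L(-,T)\to\nu\eps T\bigr)\]
over $\eps$. An arrow from $\ol T$ to $(P\to\nu S)$ is just an element of
$P(T)$. In particular this morphism is full and faithful.

The box construction extends to $\cl G$. Given
$k:\rho(G,\ol{\ul A^-})\to\ol{C^+}$, lying over $k_0$, we define
$\bx_R(k):G\to\ol{R^+}$ over $\Lambda k_0$ as follows. It sends an element
$x:\ol T\to G$ to $\bx_R(d)$, where $\ol d=k\circ\rho(x,1)$. This is a map of
presheaves by (R4), and it lies over $\Lambda k_0$ by naturality of $\Lambda$.
The construction is natural in $G$, and $\bx_R(\ol d)=\ol{\bx_R(d)}$.

\step{We interpret $\cl F$ in $\cl G$.}

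Put $\sem p=\ol{p^-}$ for each atom $p$. This determines an object $\sem S$ over
$S$ for every formula $S$. For $S\in\Omega$ we define arrows
\[\ol{S^-}\stackrel{u_S}{\lra}\sem S\stackrel{q_S}{\lra}\ol{S^+}\]
by induction. Writing $g_k$ for the image in $\cl G$ of the relevant generator
of type $(k)$, we put
\[\begin{array}{l@{\qquad}l}
u_p=1, & q_p=g_1,\\[2pt]
u_{\beta\ul A}=\beta(u_{\ul A})\circ g_3, &
q_{\beta\ul A}=g_4\circ\beta(q_{\ul A}),\\[2pt]
u_R=\Lambda\bigl(u_C\circ g_5\circ\rho(1,q_{\ul A})\bigr), &
q_R=\bx_R\bigl(q_C\circ\ev\circ\rho(1,u_{\ul A})\bigr).
\end{array}\]
All these arrows lie over identities, since $\Lambda(\ev)=1$. We interpret a
constant $c:A\to C$ as $u_C\circ g_2\circ q_A$, which lies over $c$. Since
$\cl F$ is free, we obtain a strict morphism $\sem-:\cl F\to\cl G$, and it is a
section of the projection.

\step{We show that $\eps$ is surjective.}

Given $t:A\to B$, the arrow $q_B\circ\sem t\circ u_A$ is $\ol d$ for some
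$d:A^-\to B^+$. Projecting to $\cl F$ gives $\eps d=t$.

\step{We show that $\eps$ is injective.}

For an object $T$ of $\cl L$, form $T^\natural$ in $\cl G$ by replacing each
letter $S^-$ by $\ol{S^-}$ and each letter $S^+$ by $\sem S$. Applying $u$ at
the negative letters, or $q$ at the positive ones, gives arrows
\[u_T:T^\natural\lra\sem{\eps T},\qquad q_T:T^\natural\lra\ol T .\]
We claim that for each path $d:T\to T'$ there is an arrow
$d^\natural:T^\natural\to T'^\natural$ with
\[u_{T'}\circ d^\natural=\sem{\eps d}\circ u_T,\qquad
q_{T'}\circ d^\natural=\ol d\circ q_T.\eqno(*)\]
This property is preserved by composition and by placing a path inside a larger
term. It holds for structural steps by naturality of 2-cells. So it remains to
treat the generators.

For (2), (3) and (5), $q_{T'}$ is the identity, and we put
$d^\natural=\ol d\circ q_T$. The first equation is then the definition of
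$\sem c$, of $u_{\beta\ul A}$ and of $u_R$ respectively.

For (1), (4) and (6), $u_{T'}$ is the identity, and we put
$d^\natural=\sem{\eps d}\circ u_T$. For (1) and (4) the second equation is the
definition of $q$. For $d=\bx_R(e)$, the induction hypothesis for $e$ says that
\[q_C\circ\sem{\eps e}\circ\rho(u_T,u_{\ul A})=\ol e\circ\rho(q_T,1).\]
Using naturality of $\bx_R$ twice, we get
\begin{align*}
q_R\circ\Lambda\sem{\eps e}\circ u_T
&=\bx_R\bigl(q_C\circ\sem{\eps e}\circ\rho(u_T,u_{\ul A})\bigr)\\
&=\bx_R\bigl(\ol e\circ\rho(q_T,1)\bigr)=\ol d\circ q_T,
\end{align*}
which proves the claim.

For $d:A^-\to B^+$ the equations $(*)$ give
$\ol d=q_B\circ\sem{\eps d}\circ u_A$. So $\eps d$ determines $\ol d$, and hence
the class of $d$.
\end{prfof}

\begin{prfof}{Proposition \ref{fin}}
We use induction on $n$. By Lemma~\ref{pres}(iii) it suffices to treat lists
$\Gamma$ of letters. Among paths of weight $0$ the only move is (R1). So
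$N_0(\Gamma;C)$ is representable if $\Gamma=(C^+)$, and empty otherwise. Now let
$n\ge1$.

\step{We describe the possible first steps.}

Only finitely many objects $T$ are targets of generators. For such a $T$, a list
of letters $\Delta$ and $1\le k\le n$, let $H_k(\Delta;T)$ be the coproduct of
the following presheaves.
\begin{enumerate}
\item If $k=1$: the representable at $\beta$, for each generator
$\beta(\Delta')\to T$ of type (1)--(5) and each matching of $\Delta'$ with
$\Delta$.
\item If $T=R^+$ with $R=\rho^\sharp(\ul A;C')$: the presheaf of contents of
boxes,
\[\beta\longmapsto N_{k-1}(\Delta,\ul A^-;C')\bigl(\rho(\beta,\ul a)\bigr).\]
\end{enumerate}
The formula in (ii) also makes sense when $\Delta$ is a list of objects. By
induction and Lemma~\ref{pres}, these presheaves are presented. An element $h$
of $H_k(\Delta;T)(\beta)$ gives an arrow $\beta(\Delta)\to T$ of $\cl L$,
naturally in $\beta$. Put
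\[F=\coprod N_{n-k}(T,\Gamma_2;C)\circ H_k(\Gamma_1;T).\]
Here we substitute at the input $T$, and the coproduct is over $k$, $T$ and the
partitions of $\Gamma$ into sublists $\Gamma_1,\Gamma_2$. Then $F$ is presented.
Sending $(e,h,\sigma)$ to $e\circ\gamma(h,\Gamma_2)\circ\sigma$ defines a map
$F\to N_n(\Gamma;C)$.

\step{We describe the moves that change the first step.}

Form the finite coproducts
\begin{align*}
E_3&=\coprod\bigl(N_{n-k-l}(T_1,T_2,\Gamma_3;C)\circ H_k(\Gamma_1;T_1)\bigr)
\circ H_l(\Gamma_2;T_2),\\
E_4&=\coprod N_{n-k-l}(R^+,\Gamma_3;C)\circ
\bigl(H_l(T,\Gamma_2;R^+)\circ H_k(\Gamma_1;T)\bigr)
\end{align*}
over $k,l\ge1$ with $k+l\le n$, the targets shown, and the partitions of
$\Gamma$ into three sublists. In $E_4$ the formula $R$ has the form
$\rho^\sharp(\ul A;C')$. Both presheaves are presented.

Each has two computable maps to $F$. On $(e,h_1,h_2)$ in $E_3$, we keep one of
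$h_1,h_2$ as the first step and compose the other with $e$. On $(e,d,h)$ in
$E_4$, we either keep $h$ as the first step and compose $\bx_R(d)$ with $e$, or
we compose $h$ with $d$ and take the resulting box as the first step. These
assignments are natural in all the operations involved, because $\cl L$ is an
algebra and $\bx_R$ is natural. So they are defined on the coends. Let $Q$ be
the coequaliser of
\[E_3\amalg E_4\rightrightarrows F.\]
It is presented, and by (R3) and (R4) we have an induced map
$Q\to N_n(\Gamma;C)$.

\step{We show that this map is invertible.}

A path of weight $n$ consists of some structural steps with composite $\sigma$,
then a generating step $\gamma(g,\Gamma_2)$, and then a path $e$. We send it to
the class of $(e,g,\sigma)$ in $Q$. A move inside $\sigma$, inside $e$ or inside
the box $g$ does not change this triple. Any other move involves the first
generating step itself, and is one of the following:
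\begin{enumerate}
\item (R2), which is the coend relation in $\gamma$;
\item (R4) with $s$ structural, which is the coend relation in $\beta$;
\item (R3), which is imposed by $E_3$;
\item (R4) with $s$ generating, which is imposed by $E_4$.
\end{enumerate}
So we have a computable map $N_n(\Gamma;C)\to Q$. It is surjective, and it is a
section of $Q\to N_n(\Gamma;C)$. Hence the two maps are inverse.
\end{prfof}

\begin{prfof}{Theorem \ref{main}}
Given $t,t':A\to B$, search through paths and equational proofs until we find
$d,d'$ with $\eps d=t$ and $\eps d'=t'$. By Proposition~\ref{bij} the search
ends, and $t=t'$ if and only if $d\sim d'$. This fails if the weights differ. If
both have weight $n$, we test equality in $N_n(A^-;B)$ at the identity
operation, using Proposition~\ref{fin}. This proves (i).

For (ii), let $\|S\|$ be the number of occurrences of atoms and connectives in a
formula $S$. For an object $T$ of $\cl L$ put
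\[\Phi(T)=\sum_{S^-\text{ in }T}\|S\|-\sum_{S^+\text{ in }T}\|S\|.\]
Structural steps preserve $\Phi$. Generator (1) lowers it by $2$, and each of
(3), (4) and (5) lowers it by $1$. A box lowers it by $1$ more than its contents
do. So, without constants, a path $T\to T'$ has weight at most
$\Phi(T)-\Phi(T')$. Thus $\cl F(A,B)$ is the disjoint union of the values at the
identity operation of $N_n(A^-;B)$, for $n\le\|A\|+\|B\|$. These are computable
finite sets.

Uniformity holds because the procedures in Proposition~\ref{geom} and
Lemma~\ref{pres} are uniform in $J$.
\end{prfof}

The proof also gives a class of diagrams for which no computation is needed.

\begin{corollary}
Suppose there are no constants, and let $\ul p$ be a list of distinct atoms.
Every canonical map $\alpha(\ul p)\to\alpha'(\ul p)$ is the component of a
2-cell, whichever of the six operations were used to build it. In particular, if
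all open maps are invertible and the legs of $\alpha$ are jointly monic, any two
such maps are formally equal.
\end{corollary}

\begin{prf}
We have $\sem{\alpha(\ul p)}=\ol{\alpha(\ul p^-)}$, and likewise for $\alpha'$.
So for such a map $t$ we have $\sem t=\ol d$ for a path
$d:\alpha(\ul p^-)\to\alpha'(\ul p^-)$, and $t=\eps d$. Since $\Phi$ agrees on
the two ends, $d$ is structural. Under the last hypothesis a 2-cell is a map
$\ap{\alpha'}\to\ap\alpha$ commuting with the legs, and there is at most one.
\end{prf}

\subsection{Flat base change}\label{flat}

For quasi-coherent sheaves, base change fails for a general cartesian square. We
now consider the axioms appropriate to that case (\cite{lip1}, Chapters 3 and
4).

Let $J$ be the category $Y\leftarrow X\rightarrow Z$ with no marked arrows, and
let $\cl S$ be the category $\cl S_J$. Put $W=Y\times Z$ and write $c:X\to W$.
Call a map of $\cl S$ \emph{flat} if the corresponding map of $J$-sets is
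injective. By adjoining one element at a time, we see that a flat map is a
composite of base changes of $Y\to1$, $Z\to1$ and $c$. Call a cartesian square
\emph{independent} if one of the two maps into its last vertex is flat.

\begin{definition}
A \emph{duality formalism} consists of closed symmetric monoidal categories
$D(T)$ for $T\in\cl S$, strong symmetric monoidal functors $f^*$ depending
pseudofunctorially on $f$, and adjoints $f^*\dashv f_*\dashv f^\times$, such
that
\begin{enumerate}
\item all projection maps $N\otimes f_*M\to f_*(f^*N\otimes M)$ are invertible;
\item the base change maps $g^*f_*\to f'_*g'^*$ of independent squares are
invertible.
\end{enumerate}
\end{definition}

A flat map $X\to Y\times Z$ of separated schemes of finite type over a field
gives an example, with $D$ the quasi-coherent derived category (\cite{lip1},
Sections 3.9 and 4.1). \emph{Canonical maps} are now the terms built from this
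structure, including the inverses in (i) and (ii).

\begin{theorem}\label{undec}
It is undecidable whether two canonical maps are equal in every duality
formalism. This remains true for maps with a suitable fixed source and target.
\end{theorem}

By the Novikov--Boone theorem (see \cite{rot}) there is a finitely presented
group with undecidable word problem. So it suffices to prove the following.

\begin{proposition}\label{word}
Let $G=\langle g_1,\dots,g_m\mid r_1,\dots,r_k\rangle$. There are formulas $A,B$
and canonical maps $t_w:A\to B$, computable from a word $w$ in the $g_i^{\pm1}$,
such that $t_w=t_1$ in every duality formalism if and only if $w=1$ in $G$.
\end{proposition}

\begin{prf}
We use the shorthand of Section~\ref{short}. Let $\Pi$ be the direct product of
the free groups on letters $a_1,\dots,a_m$ and $b_1,\dots,b_m$. Following
\cite{mih}, let $H\le\Pi$ be generated by the elements $a_ib_i$ and $r_j(a)$.
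For any word $u$ we have $u(a)u(b)\in H$. Conjugating by this element shows that
$u(a)r_j(a)u(a)^{-1}\in H$. So $w(a)\in H$ whenever $w=1$ in $G$.

\step{We construct the maps $t_w$.}

Form a finite directed graph, with edges labelled by the letters, as a wedge of
circles at a vertex $o$. There is one circle spelling each generator of $H$, an
inverse letter being read along a reversed edge.

Let $V$ be the fibre product over $W$ of one copy of $X$ for each vertex. It has
projections $x_v:V\to X$ and $\pi:V\to W$. For each letter $\ell$, let $T_\ell$
be the fibre product over $W$ of one copy of $X$ for each edge labelled $\ell$.
The heads and tails of these edges give maps $y_\ell,y_\ell':V\to T_\ell$ over
$W$.

We regard $T_\ell$ as an object over $Z$ if $\ell$ is some $a_i$, and over $Y$
if $\ell$ is some $b_i$. Let $E_\ell$ be the direct image of $\one$ under the
corresponding relative diagonal of $T_\ell$. Then
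\[R=\bigotimes_\ell\,(y_\ell,y_\ell')^*E_\ell\]
is a commutative monoid in $D(V)$, with a monoid map $\lambda_\ell$ from each
factor. By Lemma~\ref{transport}, $\lambda_\ell$ gives isomorphisms
\[h_{\lambda_\ell}(N):y_\ell^*N\lra y_\ell'^*N\]
in the Kleisli category $D(V)_R$, natural in $N\in D(T_\ell)$.

Put $M=c_*\one\in D(W)$. Taking $N$ to be the pullback of $M$ to $T_\ell$, we
get an automorphism $\theta_\ell$ of $\pi^*M$ in $D(V)_R$. By
Lemmas~\ref{transport}(iii) and~\ref{commute}, each $\theta_{a_i}$ commutes with
each $\theta_{b_j}$. So $\theta$ extends to a homomorphism from $\Pi$ to the
automorphisms of $\pi^*M$.

For each vertex $v$, the counit $c^*M\to\one$ pulls back along $x_v$ to a map
$\xi_v:\pi^*M\to\one$. We define
\[t_w=\xi_o\circ\theta_{w(a)},\]
composing in $D(V)_R$. This is a canonical map $\pi^*M\to R$ in $D(V)$.

\step{We show that $t_w=t_1$ if $w=1$ in $G$.}

Consider an edge from $v$ to $v'$ labelled $\ell$. Pull the counit back along
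the projection $T_\ell\to X$ belonging to this edge, and apply naturality of
$h_{\lambda_\ell}$ to the result. Since $h_{\lambda_\ell}(\one)$ is the
identity, we get
\[\xi_v\circ\theta_\ell=\xi_{v'}.\]
Going round each circle, we find that $\xi_o\circ\theta_z=\xi_o$ for each
generator $z$ of $H$, and hence for all $z\in H$. In particular this holds for
$z=w(a)$.

\step{We show that $t_w\ne t_1$ in some formalism if $w\ne1$ in $G$.}

Let $Y$ and $Z$ both be the group $G$, regarded as a groupoid with one object
$*$. Let $X$ be the action groupoid of $G\times G$ acting on $G$ by
$(g,g')x=gxg'^{-1}$. Then $c$ is a covering of groupoids. By Lemma~\ref{sup} we
have a duality formalism in which $D(T)$ is the category of functors from the
groupoid $T$ to sup-lattices. Here $M(*)$ is the power set of $G$, with the
induced action, and the counit at $x\in G$ tests whether a subset contains $x$.

Define $s:\Pi\to G\times G$ by $s(a_i)=(g_i,1)$ and $s(b_i)=(1,g_i)$. Since
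$s(H)$ fixes $1\in G$, we can label the vertices of the graph by elements
$z_v\in G$, with $z_o=1$, so that $z_v=s(\ell)z_{v'}$ for each edge from $v$ to
$v'$ labelled $\ell$. This labelling is an object $z$ of the groupoid $V$.

Now $s(\ell)$ is an arrow $y_\ell z\to y_\ell'z$ of $T_\ell$. It lies over an
identity of the base, $Z$ or $Y$, chosen for $\ell$. So $(s(\ell),1)$ is an
arrow from $(y_\ell z,y_\ell'z)$ to a point of the relative diagonal. Applying
$E_\ell$ to this arrow, and then the counit, gives a monoid map
\[\chi_\ell:E_\ell(y_\ell z,y_\ell'z)\lra\one .\]
The tensor product of these is a monoid map $\chi:R(z)\to\one$. So we have a
functor
\[\Psi:D(V)_R\lra\Sup,\qquad \Psi(N)=N(z),\qquad
\Psi(\psi)=(1\otimes\chi)\circ\psi_z .\]

Recall that $h_{\lambda_\ell}(N)$ is induced by the map $\kappa_N$ of
Section~\ref{short}. At a point of the diagonal, $\kappa_N$ followed by the
counit is the identity, by definition. Naturality of $\kappa_N$ along the arrow
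$(s(\ell),1)$ therefore gives
\[\Psi\bigl(h_{\lambda_\ell}(N)\bigr)=N(s(\ell)).\]
So $\Psi(\theta_\ell)$ is the action of $s(\ell)$ on subsets of $G$. Also
$\Psi(\xi_o)$ tests whether a subset contains $1$. Hence $\Psi(t_w)$ tests
whether it contains $w^{-1}$, and this differs from $\Psi(t_1)$.
\end{prf}

\begin{remarks}\upshape\
\begin{enumerate}
\item The proof involves finitely many objects of $\cl S$, and these span a
finite category. It uses base change for just one square, in
Lemma~\ref{commute}. So the theorem holds over a fixed finite category with one
independent square.
\item The maps $t_w$ involve neither $\Hom$ nor $f^\times$. The theorem remains
true if we drop these operations, or add any axioms that hold in the model of
Lemma~\ref{sup}.
\item The same category $\cl S$ is a finite geometry if we call every map proper
and only the isomorphisms open. Then $f_!\cong f_*$ for all $f$, base change
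holds for every cartesian square, and Theorem~\ref{main} applies. In that
setting $\delta^*\delta_*\one\cong\one$ for each diagonal $\delta$, so the loops
used above are trivial.
\end{enumerate}
\end{remarks}

\subsection{Conclusions}

For the axioms of coherent duality, Lipman's question about an algorithm has a
negative answer. For the axioms of the six operations with unrestricted base
change, it has a positive one.

Three matters are not settled here. First, the axioms in Theorem~\ref{main} do
not include smooth base change, purity or localisation triangles. A map such as
a trace or an orientation may be included as a constant, but no equations on it
are then assumed. Secondly, Theorem~\ref{undec} concerns consequences of the
axioms. Our counter-model is built from groupoids, and we have not shown that it
is undecidable whether a diagram commutes for all schemes. Thirdly, we give no
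useful bound on the running time. The related problem for $*$-autonomous
categories is PSPACE-complete (\cite{hh}).

\appendix

\section{Calculations for Section~\ref{six}}

Here we prove the lemmas quoted in Section~\ref{six}, after setting up the
notation used for duality formalisms.

\subsection{Shorthand}\label{short}

\begin{enumerate}
\item We suppress the monoidal, symmetry and pseudofunctorial constraints of
$\otimes$ and $f^*$.

\item Let $R$ be a commutative monoid in $D(V)$. The Kleisli category $D(V)_R$
has the same objects as $D(V)$, and an arrow $M\to N$ in it is a map
$M\to N\otimes R$. It is symmetric monoidal. We regard maps of $D(V)$ as arrows
of $D(V)_R$ by means of the unit of $R$.

\item Given $i:T\to U$, put $E=i_*\one$ and let $e:i^*E\to\one$ be the counit.
The projection formula says that $e$ is universal in the following sense: for
each $\phi:i^*M\to i^*N$ there is a unique
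\[\phi^\dagger:M\lra N\otimes E\qquad\mbox{with}\qquad
(1\otimes e)\circ i^*\phi^\dagger=\phi .\]
So two maps into $N\otimes E$ are equal as soon as they agree after applying
$(1\otimes e)\circ i^*(-)$. By this test, $\mu=(e\otimes e)^\dagger$ and
$\eta=(1_\one)^\dagger$ make $E$ a commutative monoid, $e$ is a monoid map, and
\[(\phi'\phi)^\dagger=(1\otimes\mu)(\phi'^\dagger\otimes1)\phi^\dagger,\qquad
(i^*\psi)^\dagger=\psi\otimes\eta,\qquad
(1_{i^*L}\otimes\phi)^\dagger=1_L\otimes\phi^\dagger .\]

\item Let $T$ be an object over $B$. Apply (iii) to the diagonal
$\delta:T\to T\times_BT$, writing $E_{T/B}=\delta_*\one$. For $N\in D(T)$, the
identity $\delta^*\mathrm{pr}_1^*N\to\delta^*\mathrm{pr}_2^*N$ gives
\[\kappa_N=(1_N)^\dagger:\mathrm{pr}_1^*N\lra\mathrm{pr}_2^*N\otimes E_{T/B}.\]
Given $(y,y'):V\to T\times_BT$ and a monoid map
$\lambda:(y,y')^*E_{T/B}\to R$, we put
\[h_\lambda(N)=(1\otimes\lambda)\circ(y,y')^*\kappa_N.\]
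This is an arrow $y^*N\to y'^*N$ of $D(V)_R$.
\end{enumerate}

\subsection{Calculations}

\begin{lemma}\label{glue}
The categories $\cl G(X)$ form a six-functor formalism. The projection to
$\cl F$ preserves the structure strictly, and $T\mapsto\ol T$ is a strict
morphism of algebras.
\end{lemma}

\begin{prf}
As in Day convolution (\cite{day}), extend each basic operation of $\cl L$ to a
functor $\hat\beta$ on presheaves that preserves colimits in each variable. We
choose the extension to agree strictly with $\beta$ on representables. Composing
these gives a functor $\hat\alpha$ for each operation, with the same two
properties. Transformations between such functors correspond bijectively to
transformations between their restrictions to representables. So each 2-cell
extends uniquely, and the algebra axioms hold by uniqueness. Each functor
$\hat\rho(-,\ul P)$ preserves colimits, so it has a right adjoint $[\ul P,-]$.

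There is a unique map $m_\alpha:\hat\alpha(\nu\ul S)\to\nu\alpha(\ul S)$ whose
restriction along elements $s_i:\eps T_i\to S_i$ is $\alpha(\ul s)$. By
uniqueness these maps are natural, and are compatible with substitution and with
2-cells. So $\cl G$ is an algebra, in which $\alpha$ sends objects
$P_i\to\nu S_i$ to
\[\hat\alpha(\ul P)\lra\hat\alpha(\nu\ul S)\stackrel{m_\alpha}{\lra}
\nu\alpha(\ul S),\]
and 2-cells act on both components. The projection and $T\mapsto\ol T$ are
strict by construction.

It remains to find universal arrows. Take objects $\ul P\to\nu\ul A$ and
$Q\to\nu C$, and put $R=\rho^\sharp(\ul A;C)$. The composite
\[\hat\rho(\nu R,\ul P)\lra\nu\rho(R,\ul A)\stackrel{\nu\ev}{\lra}\nu C\]
transposes to a map $\nu R\to[\ul P,\nu C]$. Form the object
\[\nu R\times_{[\ul P,\nu C]}[\ul P,Q]\lra\nu R .\]
An arrow into it from $(P'\to\nu S)$ is a pair of maps $S\to R$ and
$P'\to[\ul P,Q]$ that induce the same map $P'\to[\ul P,\nu C]$. Transposing, we
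get a compatible pair $\rho(S,\ul A)\to C$ and $\hat\rho(P',\ul P)\to Q$. This
bijection is natural, and so it gives a universal arrow lying over $\ev$.
\end{prf}

\begin{lemma}\label{transport}
In any duality formalism the following hold.
\begin{enumerate}
\item $h_\lambda(N)$ is invertible and natural in $N$. It and its inverse are
built from $\lambda$ and canonical maps.
\item $h_\lambda(\one)=1$, and $h_\lambda(L\otimes N)=1\otimes h_\lambda(N)$ if
$L$ is pulled back from $B$.
\item For a map $f:T\to T'$ over $B$ there is a monoid map
$\lambda':(fy,fy')^*E_{T'/B}\to R$ such that $h_\lambda(f^*N)=h_{\lambda'}(N)$
for all $N\in D(T')$.
\end{enumerate}
\end{lemma}

\begin{prf}
Consider the assignment
$\phi\mapsto(1\otimes\lambda)\circ(y,y')^*\phi^\dagger$, with values in
$D(V)_R$. By the three equations in Section~\ref{short}(iii), it preserves
composition, sends $\delta^*\psi$ to $(y,y')^*\psi$, and commutes with tensoring
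by an object of $D(T\times_BT)$. The identification
$\delta^*\mathrm{pr}_1^*N\cong\delta^*\mathrm{pr}_2^*N$ is invertible and
natural, which gives (i). For (ii), note that
$\mathrm{pr}_1^*L=\mathrm{pr}_2^*L$ when $L$ comes from $B$.

For (iii), let $e'$ be the counit for the diagonal of $T'$, and put
\[b=(f^*e')^\dagger:(f\times f)^*E_{T'/B}\lra E_{T/B}.\]
Since $e\circ\delta^*b=f^*e'$, the test of Section~\ref{short}(iii) shows that
$b$ is a monoid map and that
$\kappa_{f^*N}=(1\otimes b)\circ(f\times f)^*\kappa_N$. So we may take
$\lambda'=\lambda\circ(y,y')^*b$.
\end{prf}

\begin{lemma}\label{commute}
Let $\pi:V\to W=Y\times Z$, and let
\[\lambda:(\pi,\pi)^*E_{W/Z}\lra R,\qquad\lambda':(\pi,\pi)^*E_{W/Y}\lra R\]
be monoid maps. Then $h_\lambda(M)$ and $h_{\lambda'}(M)$ commute for every
$M\in D(W)$.
\end{lemma}

\begin{prf}
Let $\delta$ be the diagonal of $W$ over $Y$, and put $K=\delta^*\delta_*\one$.
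The map $\delta$ is the base change of the diagonal of $Z$ along the flat
projection $Y\times Z\times Z\to Z\times Z$. So $K$ is isomorphic to an object
pulled back from $Z$. By Lemma~\ref{transport}(i) and (ii) we have
\[h_\lambda(M\otimes K)=h_\lambda(M)\otimes1 .\]
Since $(\pi,\pi)=\delta\pi$, the arrow $h_{\lambda'}(M)$ is the composite in
$D(V)_R$
\[\pi^*M\xrightarrow{\ \pi^*\delta^*\kappa_M\ }\pi^*M\otimes\pi^*K
\xrightarrow{\ 1\otimes\lambda'\ }\pi^*M,\]
where $\lambda'$ is regarded as an arrow $\pi^*K\to\one$. Now $h_\lambda$
commutes with the first arrow by naturality. Also $h_\lambda(M)\otimes1$
commutes with the second, because $D(V)_R$ is monoidal.
\end{prf}

\begin{lemma}\label{sup}
Let $c:X\to Y\times Z$ be an isofibration of small groupoids, and extend it to a
functor from $\cl S$ to groupoids that preserves finite limits. Then
$D(T)=[T,\Sup]$ is a duality formalism.
\end{lemma}

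\begin{prf}
The category $\Sup$ of complete lattices and join-preserving maps is complete,
cocomplete and closed symmetric monoidal, with unit the two-element lattice.
Arbitrary products in it are biproducts, and $N\otimes-$ preserves joins of maps
(\cite{jt}). So $D(T)$ is closed under the pointwise tensor product, and
restriction $f^*$ is strict monoidal.

The right adjoint $f_*$ is computed by limits over comma groupoids. Such a limit
is a product of objects of fixed points for group actions. The fixed points are
the image of the idempotent $\bigvee_g g$, which is natural in the action. So
these limits are preserved by $N\otimes-$, which gives the projection formula.
They also commute with all colimits. Hence $f_*$ preserves colimits, and it has
a right adjoint by the special adjoint functor theorem.

Flat maps are composites of base changes of $Y\to1$, $Z\to1$ and $c$, so they
become isofibrations. An independent square therefore becomes a homotopy
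pullback of groupoids. Its base change map is induced by an equivalence of comma
groupoids, and so is invertible.
\end{prf}

\end{document}
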